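\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gen}{\mathbb{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\AW}{\mathrm{AW}}

\begin{document}

\title[Domains of generators of $q$-Meixner processes]{Domains of infinitesimal generators\\ of $q$-Meixner processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact domain of the weak infinitesimal generator of a $q$-Meixner process with $|q|<1$. The left and right generators are the same operator. Its domain consists of the bounded, locally H\"older functions for which a singular integral against a semicircle law is Lipschitz and has a generalized derivative at every point. We also find the domain of the strong generator, and we prove a local version of the result for Askey--Wilson quadratic harnesses.
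\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $q$-Meixner processes, the time-inhomogeneous Markov processes constructed in \cite{BW05}. Fix $\theta\in\RR$, $\tau\geq0$ and $-1<q<1$. For $0\le s<t$ and $x\in\RR$, the transition probability $P_{s,t}(x,dy)$ makes orthogonal the monic polynomials $Q_n(y)$ given by $Q_0=1$, $Q_1=y-x$ and
\begin{equation}\label{rec}
yQ_n=Q_{n+1}+(\theta[n]_q+xq^n)Q_n+(t-sq^{n-1}+\tau[n-1]_q)[n]_qQ_{n-1},\quad n\ge1,
\end{equation}
where $[n]_q=(1-q^n)/(1-q)$.

The case $\theta=\tau=0$ is the classical version of the $q$-Brownian motion \cite{BKS}, and $q=0$ gives classical versions of certain processes with free increments \cite{Biane}. All these processes are quadratic harnesses \cite{BMW}, and they belong to the Askey--Wilson family of \cite{BW10}.

\subsection{Infinitesimal generators and their domains}
We use the same letter for a kernel and for its integral operator. For $t>0$ and $f$ in the space $C_b(\RR)$ of bounded continuous functions, consider
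\begin{equation}\label{gen}
\gen_t^-f=\lim_{h\to0^+}\frac{P_{t-h,t}f-f}{h},\qquad
\gen_t^+f=\lim_{h\to0^+}\frac{P_{t,t+h}f-f}{h}.
\end{equation}
As in \cite{BW14}, $f$ is in the domain $\DD_t^\pm$ of the \emph{weak generator} $\gen_t^\pm$ if the corresponding quotients are bounded uniformly in $h$ and $x$, and converge at every $x\in\RR$. The \emph{strong generator} acts on those $f\in C_0(\RR)$ for which the convergence is uniform.

Write $f[x,y]=(f(y)-f(x))/(y-x)$. Bryc and Weso{\l}owski \cite[Theorem 1.1]{BW14} proved that if $f,f''\in C_b(\RR)$, then $f\in\DD_t^-\cap\DD_t^+$ and
\begin{equation}\label{old}
\gen_t^\pm f(x)=\int\frac{\partial}{\partial x}f[x,y]\;\nu_{x,t}(dy).
\end{equation}
Here $\nu_{x,t}$ is the orthogonality measure of the monic polynomials
\begin{equation}\label{nu}
yW_n=W_{n+1}+(\theta[n+1]_q+xq^{n+1})W_n+((1-q)t+\tau)[n]_q[n+1]_qW_{n-1}.
\end{equation}
Earlier, Anshelevich \cite{Ansh} had treated the $q$-Brownian motion on functions with $f,f''\in C_0(\RR)$. He also treated free L\'evy processes, for which he identified the closures of the generators. Formula \eqref{old} has since been extended to other quadratic harnesses in \cite{BW15,BW17}, to all those with parameter $\sigma=0$ by Weso{\l}owski and Zi\k{e}ba \cite{WZ}, and to $\sigma>0$ in the thesis \cite{Zieba}. These extensions concern polynomials or twice differentiable functions. For Cauchy and related Feller processes, inclusions between the domain and H\"older--Zygmund spaces are given in \cite{Kuhn,KS}. As far as we know, the domains $\DD_t^\pm$ have not been determined, and it was not known whether they are equal.

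Our goal is a necessary and sufficient condition. Put
$$
m=\frac{\theta}{1-q},\qquad r_t=\frac{\sqrt{(1-q)t+\tau}}{1-q},\qquad I_t=[m-2r_t,\,m+2r_t],
$$
and let $\omega_t$ be the semicircle law on $I_t$. For a locally H\"older function $f$ (of any positive order) define, as in \cite{Ansh},
$$
\LL_tf(x)=\int f[x,y]\,\omega_t(dy),\qquad x\in\RR.
$$
We also need a generalized derivative $F^\#$ of a Lipschitz function $F$. For $x=m+2r_t\cos\psi$ with $0<\psi<\pi$, let
\begin{equation}\label{sharp}
F^\#(x)=\lim_{h\to0^+}\int_\RR\frac{F(x+hu)-F(x)}{hu}\,\frac{\sin\psi\;du}{\pi(1-2u\cos\psi+u^2)}.
\end{equation}
For $x\ge m+2r_t$ let $F^\#(x)$ be the right derivative of $F$, and for $x\le m-2r_t$ the left derivative.

\begin{theorem}\label{T1}
Let $t>0$ and $f\in C_b(\RR)$.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\|P_{t-h,t}f-f\|_\infty=O(h)$;
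\item[(b)] $\|P_{t,t+h}f-f\|_\infty=O(h)$;
\item[(c)] $f$ is locally H\"older and $F=\LL_tf$ is Lipschitz on $\RR$.
\end{itemize}
\item Under these conditions, at each $x\in\RR$ the three limits $\gen_t^-f(x)$, $\gen_t^+f(x)$ and $F^\#(x)$ either all exist or all fail to exist. When they exist,
\begin{equation}\label{new}
\gen_t^\pm f(x)=\frac{F^\#(x)}{1-q}+\int\frac{f(y)-f(x)}{(y-x)^2}\Big(\nu_{x,t}-\frac{\omega_t}{1-q}\Big)(dy).
\end{equation}
The signed measure in \eqref{new} has no atom at $x$, and the integral converges absolutely for every locally H\"older $f$.
\item A function $f\in C_0(\RR)$ is in the domain of the strong generator, left or right, if and only if it is locally H\"older, $F\in C^1(\RR)$ and $F'\in C_0(\RR)$.
\end{enumerate}
In particular, $\gen_t^-=\gen_t^+$, and their common domain $\DD_t$ consists of those $f\in C_b(\RR)$ which satisfy {\rm(c)} and for which $F^\#$ exists everywhere. It depends on $q,\theta,\tau,t$ only through the interval $I_t$.
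\end{theorem}

\begin{remark}\label{R1}
If $F$ has one-sided derivatives at $x=m+2r_t\cos\psi$, dominated convergence gives $F^\#(x)=(1-\psi/\pi)F'_+(x)+(\psi/\pi)F'_-(x)$. So $F^\#=F'$ almost everywhere, and corners are allowed. Existence at every point is still a restriction: if $F(x)=(x-m)\sin\log|x-m|$ near $m$, the integral in \eqref{sharp} at $m$ equals $\sin(\log h)/\cosh(\pi/2)+o(1)$. The Cauchy law in \eqref{sharp} is that of the tangent process found by Bryc and Wang \cite{BWang}.
\end{remark}

\begin{remark}
For $\tau>0$, the proof also covers the right generator at $t=0$. We do not treat $t=\tau=0$, where $I_t$ is a point, nor $q=\pm1$.
\end{remark}

We deduce Theorem \ref{T1} from a local result for Askey--Wilson harnesses. Let $\AW(a,b,c,d)$ be the orthogonality measure of the Askey--Wilson polynomials in the variable $z+z^{-1}$; the facts we need about it are recalled in Section \ref{S3}. Let $A,B$ be real or complex conjugate, with $AB<1$ and $qAB<1$. For $0\le S<T$ with $T$ near $1$, let $Z_{S,T}(x,dy)$ be the image of
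\begin{equation}\label{Z}
\AW(A\sqrt T,B\sqrt T,c,d),\qquad c+d=x/\sqrt T,\quad cd=S/T,
\end{equation}
under multiplication by $\sqrt T$. This is a probability measure when all the numbers
$$
\pi_k(x,S)=(1-Aq^kx+A^2q^{2k}S)(1-Bq^kx+B^2q^{2k}S),\qquad k\ge0,
$$
are positive. Define affine maps $\chi_T$, with $\chi_1(y)=y$, and an affine function $\ell$ by
$$
\chi_T(y)=A+B+\frac{1-AB}{1-ABT}\big(y-(A+B)T\big),\qquad
\ell(y)=\partial_T\chi_T(y)\big|_{T=1}=\frac{ABy-A-B}{1-AB}.
$$
Let $\beta$ be the slope of $\ell$, and let $\widehat P_{S,T}(x,\cdot)$ be the image of $Z_{S,T}(\chi_S^{-1}(x),\cdot)$ under $\chi_T$. Up to a fixed affine map and a smooth change of time, these are the transition probabilities of the quadratic harnesses in \cite[Theorem 1.1 and (2.28)]{BW10}. There is no loss in working at time $1$, since rescaling reduces a time $t$ to $1$ and replaces $A,B$ by $A\sqrt t,B\sqrt t$.

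Let $J$ be the largest open interval containing $(-2,2)$ on which $\pi_k(x,1)>0$ for all $k$. It omits at most finitely many points of the support of the harness at time $1$, and we make no claim about those points. We have $J=\RR$ exactly when $A=B=0$ or $A\notin\RR$. For $x\in J$ put
$$
\NN_x(dy)=\frac{(1-q)\,\pi_0(x,1)}{(1-AB)(1-qAB)}\,Z_{q^2,1}(qx,dy).
$$

Let $\omega$ be the semicircle law on $[-2,2]$, with density $w$, and let $\LL f(x)=\int f[x,y]\,\omega(dy)$. Its Cauchy transform $G(z)=\int(z-y)^{-1}\omega(dy)$ is continuous on the closed upper half-plane and satisfies $G^2-zG+1=0$. Put $\Gamma=G+\ell$. A direct computation gives
\begin{equation}\label{p}
\Gamma\cdot(\ell+1/G)=1+x\ell+\ell^2=\pi_0(x,1)/(1-AB)^2,
\end{equation}
so $\Gamma\neq0$ on $J$. Let $\kappa_x$ be the law with Cauchy transform $1/(\zeta-\Gamma(x))$, $\Im\zeta>0$. It is a Cauchy law for $|x|<2$ and the point mass at $\Gamma(x)$ otherwise. For $F$ locally Lipschitz on $J$ define
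$$
F^\#(x)=\lim_{h\to0^+}\int_{|hu|<\delta}F[x,x+hu]\,\kappa_x(du),\qquad x\in J.
$$
This does not depend on the choice of a small $\delta>0$. For $A=B=0$ it agrees with the earlier definition with $m=0$, $r_t=1$.

\begin{theorem}\label{T2}
Let $(S,T)$ stand either for $(1-h,1)$ or for $(1,1+h)$. For $f\in C_b(\RR)$ put $\Delta_hf=(\widehat P_{S,T}f-f)/h$.
\begin{enumerate}
\item We have $\limsup_{h\to0^+}\sup_E|\Delta_hf|<\infty$ for every compact $E\subset J$ if and only if $f$ is locally H\"older on $J$ and $F=\LL f+\ell f$ is locally Lipschitz on $J$.
\item In that case, for $x\in J$, $\Delta_hf(x)$ converges if and only if $F^\#(x)$ exists, and then
$$
\lim_{h\to0^+}\Delta_hf(x)=F^\#(x)-\beta f(x)+\int\frac{f(y)-f(x)}{(y-x)^2}\,(\NN_x-\omega)(dy).
$$
\item $\Delta_hf$ converges locally uniformly on $J$ if and only if the condition in {\rm(i)} holds with $F\in C^1(J)$.
\item If $J=\RR$, then $\limsup_{h\to0^+}\|\Delta_hf\|_\infty<\infty$ if and only if the condition in {\rm(i)} holds with $F$ Lipschitz on $\RR$.
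\end{enumerate}
\end{theorem}

The proof has two steps. In Section \ref{S2} we study the kernels of the free Brownian motion. For them, the exact identity \eqref{exact} expresses the quotients in \eqref{gen} as averages of difference quotients of a singular integral of $f$. In Section \ref{S3} we show that $\widehat P_{S,T}$ is a lower order perturbation of the free kernel, and we prove both theorems. The rest of this section contains some consequences and the properties of $\LL$ that we need.

\subsection{Some consequences}
The operator $\LL_t$ can be inverted, so the domain has an explicit parametrization.

\begin{corollary}\label{C1}
The domain $\DD_t$ consists exactly of the functions
\begin{equation}\label{param}
f(x)=c_0+(x-m)F(x)-r_t^2\,\LL_tF(x),
\end{equation}
where $c_0\in\RR$, $F$ is Lipschitz, $xF(x)$ is bounded, and $F^\#$ exists everywhere. On bounded sets each $f\in\DD_t$ has modulus of continuity $O(\eps\log(1/\eps))$, and this order is attained.
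\end{corollary}

\begin{proof}
After an affine change of variable, $m=0$ and $r_t=1$. If $f\in\DD_t$, then $F=\LL f$ is $O(1/|x|)$ at infinity, and Proposition \ref{P}(iii) gives \eqref{param}. Conversely, the function \eqref{param} is bounded and has the stated modulus of continuity by Proposition \ref{P}(i). It satisfies $\LL f=F$ by Proposition \ref{P}(iii), so Theorem \ref{T1} applies.

For the last claim take $F$ compactly supported, smooth away from $0$, and equal to $|x|$ on $[-3,3]$. Then $\LL F(0)=0$, and $\LL F(x)=2x\int_0^2(x+y)^{-1}\omega(dy)\sim\frac2\pi x\log(1/x)$ as $x\to0^+$.
\end{proof}

Next we find how much smoothness formula \eqref{old} requires.

\begin{corollary}\label{C2}
Let $\varpi$ be a concave modulus of continuity.
\begin{enumerate}
\item Suppose $\int_0^1\varpi(u)\,du/u<\infty$. If $f\in C_b(\RR)\cap C^1(\RR)$, $f'(x)=O(|x|)$ at infinity, and $f'$ has modulus $O(\varpi)$ on a neighborhood of $I_t$, then $f\in\DD_t$ and \eqref{old} holds with an absolutely convergent integral.
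\item Suppose $\int_0^1\varpi(u)\,du/u=\infty$. Then there is a compactly supported $g\in C^1(\RR)$, not in $\DD_t$, whose derivative has modulus $O(\varpi)$.
\item The domain of the strong generator contains functions that are not locally Lipschitz.
\end{enumerate}
\end{corollary}

\begin{proof}
Again let $m=0$ and $r_t=1$. Write $\mu_x=\nu_{x,t}-\omega/(1-q)$.

(i) We have
\begin{equation}\label{taylor}
\frac{\partial}{\partial x}f[x,y]=\frac{f(y)-f(x)}{(y-x)^2}-\frac{f'(x)}{y-x}.
\end{equation}
Near $I_t$ this is $O(\varpi(|y-x|)/|y-x|)$, hence uniformly integrable with respect to $\omega(dy)$. So $F=\LL f$ is $C^1$, and $F'(x)$ is the $\omega$-integral of \eqref{taylor}. This derivative is bounded because $f'(x)=O(|x|)$. Thus $f\in\DD_t$.

Now apply \eqref{new} to a smooth compactly supported function equal to $y$ on a large interval. Since $P_{s,t}(x,\cdot)$ has mean $x$, we get $\int(y-x)^{-1}\mu_x(dy)=0$, with absolute convergence. Together with \eqref{taylor}, this turns \eqref{new} into \eqref{old}.

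(ii) Let $g(y)=\varphi(y)\int_0^{|y|}\varpi(u)\,du$, where $\varphi\ge0$ is a smooth cutoff equal to $1$ near $0$. By concavity, $g(y)\ge|y|\varpi(|y|)/2$ near $0$. So $g(y)/y^2$ is not $\omega$-integrable, while it is $|\mu_0|$-integrable by Theorem \ref{T1}(ii). The measures $h^{-1}y^2P_{t,t+h}(0,dy)$ converge weakly to $\nu_{0,t}$, by \cite[Theorem 1.4]{BW14} or Lemma \ref{L5} below. Hence
$$
\liminf_{h\to0^+} h^{-1}P_{t,t+h}g(0)\ge\int g(y)y^{-2}\,\nu_{0,t}(dy)=\infty,
$$
and condition (b) fails.

(iii) Take $g$ from (ii). By Theorem \ref{T1}(i), $\LL g$ is not Lipschitz. Its derivative is bounded near infinity, so it is not even locally Lipschitz. The same is then true of $f=xg-\LL g\in C_0(\RR)$. But $\LL f=g$, so Theorem \ref{T1}(iii) applies to $f$.
\end{proof}

\subsection{Some properties of the singular integral}
Below, $M\ge3$, $\|g\|_\gamma$ is the H\"older norm of order $\gamma$ on $[-M,M]$, and $\omega(g)=\int g\,d\omega$. The second identity in \eqref{alg} is a form of the classical inversion formula for the finite Hilbert transform \cite{Tricomi}.

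\begin{proposition}\label{P}
\leavevmode
\begin{enumerate}
\item Let $v$ be bounded, measurable and zero outside $[-3,3]$, and let $0<\gamma\le1$. Then $g_v(x)=\int g[x,y]v(y)\,dy$ satisfies, for $x,x'\in[-M,M]$ and $\eps=|x-x'|$,
$$
|g_v(x)|\le C\|g\|_\gamma\|v\|_\infty,\qquad |g_v(x)-g_v(x')|\le C\|g\|_\gamma\|v\|_\infty\,\eps^\gamma\log(2+1/\eps).
$$
\item As a principal value, $\LL$ is a bounded operator on $L^2[-M,M]$. If $g\in L^2_{\rm loc}$ vanishes on an open set, then $\LL g$ is smooth there, with derivative $\int g(y)(y-x)^{-2}\omega(dy)$.
\item For $g\in L^2_{\rm loc}$,
\begin{equation}\label{alg}
\LL(yg)=x\LL g+\omega(g),\qquad g=x\LL g-\LL^2g+\omega(g).
\end{equation}
\item Let $f\in C_b(\RR)$, and suppose $F=\LL f+\ell f$ agrees almost everywhere on $J$ with a locally Lipschitz function. Then $f$ is locally H\"older of every order $\gamma<1$ on $J$, and $F$ is locally Lipschitz on $J$.
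\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first bound is clear. In the second, the set $|y-x|\le2\eps$ contributes at most $C\|g\|_\gamma\|v\|_\infty\eps^\gamma$. For $|y-x|>2\eps$,
$$
g[x,y]-g[x',y]=\frac{g(x')-g(x)}{y-x'}+\frac{(g(y)-g(x))(x-x')}{(y-x)(y-x')}
$$
is at most $4\|g\|_\gamma\eps^\gamma/|y-x|$ in absolute value. Integrating gives the logarithm.

(ii) We have $\LL g(x)=g(x)\Re G(x)+\mathrm{p.v.}\int g(y)w(y)(y-x)^{-1}dy$. The functions $G$ and $w$ are bounded, and the Hilbert transform is bounded on $L^2$. The second claim is read off from the same formula.

(iii) The first identity follows from $(yg)[x,y]=xg[x,y]+g(y)$. For $e_z(x)=1/(z-x)$ we have $e_z[x,y]=e_z(x)e_z(y)$, so $\LL e_z=G(z)e_z$. The second identity for $g=e_z$ thus reduces to $G^2-zG+1=0$. Expanding in powers of $1/z$ gives it for polynomials, and (ii) extends it to $L^2_{\rm loc}$.

(iv) By \eqref{alg}, $\LL F=(x+\ell)\LL f-f+(1+\beta)\omega(f)$. Hence, almost everywhere,
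$$
(1+x\ell+\ell^2)f=(x+\ell)F-\LL F+(1+\beta)\omega(f).
$$
Let $\varphi\in C_c^\infty(J)$ equal $1$ near a given compact set. Apply (i) to $\varphi F$ and (ii) to $(1-\varphi)F$. Near that set, the right hand side then agrees almost everywhere with a function that is H\"older of every order $\gamma<1$. The factor on the left is positive by \eqref{p}, and $f$ is continuous. This proves the claim about $f$. Splitting $f$ in the same way shows that $F$ is continuous on $J$, so it is locally Lipschitz there.
\end{proof}

\section{Proof of Theorem \ref{T2}: the free kernels}\label{S2}

From now on $(S,T)$ is $(1-h,1)$ or $(1,1+h)$, and $h>0$ is small. We write $E$ for a compact subset of $J$. Constants may depend on $E$ but not on $h$ or on $x\in E$.

Let $Z^0_{S,T}$ be the kernel \eqref{Z} with $q=A=B=0$. Its Jacobi parameters are $x,0,0,\dots$ and $h,T,T,\dots$. So it has mean $x$, variance $h$, locally uniformly bounded support, and Cauchy transform $1/(z-x-hG_T(z))$, where $G_T(z)=T^{-1/2}G(T^{-1/2}z)$. This is the subordination formula of \cite{Biane}.

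Let $K_h(x,\cdot)$ be the image of $Z^0_{S,T}(\chi_S^{-1}(x),\cdot)$ under $\chi_T$, where $\chi$ is built from the given $A,B$. Put $\mathcal K_hf=(K_hf-f)/h$. We have $\int(y-x)^2K_h(x,dy)\le Ch$ locally uniformly in $x$. Let $\lambda_T$ be the slope of $\chi_T$. A change of variable gives
\begin{equation}\label{CT}
\int\frac{K_h(x,dy)}{z-y}=\frac{1-h\beta_h}{z-x-h\Gamma_h(z)},\qquad
\Gamma_h(z)=\ell_h(z)+\lambda_SG_T(\chi_T^{-1}(z)),
\end{equation}
where $\ell_h(z)=(z-\chi_S(\chi_T^{-1}(z)))/h$ is affine with slope $\beta_h$. The last term of $\Gamma_h$ is the Cauchy transform of a positive multiple $w_h$ of a semicircle density, supported in $[-3,3]$. Since $w$ is H\"older of order $1/2$,
\begin{equation}\label{close}
\|w_h-w\|_\infty=O(\sqrt h),\qquad \text{and the coefficients of $\ell_h-\ell$ are $O(h)$.}
\end{equation}
Also, $\Gamma_h\to\Gamma$ locally uniformly on the closed upper half-plane.

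\begin{lemma}\label{L1}
For $x\in E$ and all $\eps>0$,
\begin{equation}\label{tails}
K_h(x,\{|y-x|\le\eps\})\le C\eps/h,\qquad K_h(x,\{|y-x|>\eps\})\le Ch/\eps.
\end{equation}
In particular, $\int|y-x|^{-\gamma}K_h(x,dy)\le C_\gamma h^{-\gamma}$ for $0<\gamma<1$. The law of $(y-x)/h$ under $K_h(x,dy)$ converges weakly to $\kappa_x$.
\end{lemma}

\begin{proof}
By \eqref{CT},
$$
\int\frac{\eps^2K_h(x,dy)}{\eps^2+(y-x)^2}=\Re\,\Theta,\qquad
\Theta=\frac{i\eps(1-h\beta_h)}{i\eps-h\Gamma_h(x+i\eps)}.
$$
So the two probabilities are at most $2|\Theta|$ and $2|1-\Theta|$. Since $\Gamma\ne0$ on $E$, there is $c_0>0$ such that the denominator of $\Theta$ has modulus at least $c_0h$ for $\eps\le c_0h$. This gives the first bound, which is trivial for $\eps>c_0h$. The imaginary part of the denominator is at least $\eps(1-h\beta_h)\ge\eps/2$. This gives the second bound for $\eps\le1$, and Chebyshev's inequality gives it for $\eps>1$.

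The bound on the integral follows from the first inequality by summing over dyadic shells. Finally, the Cauchy transform of $(y-x)/h$ is $(1-h\beta_h)/(\zeta-\Gamma_h(x+h\zeta))$, which tends to $1/(\zeta-\Gamma(x))$.
\end{proof}

Define $\HH f=\LL f+\ell f$ and $\HH_hf(x)=\int f[x,y]w_h(y)\,dy+\ell_h(x)f(x)$.

\begin{lemma}\label{L2}
If $f$ is a polynomial and $x\in\RR$, or if $f$ is locally H\"older on $\RR$ and $x\in E$, then
\begin{equation}\label{exact}
\mathcal K_hf(x)=\int(\HH_hf)[x,y]\,K_h(x,dy)-\beta_hf(x).
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{Ansh,Biane}, we compute with $e_z(x)=1/(z-x)$. We have $\HH_he_z=\Gamma_h(z)e_z-\beta_h$, so for $f=e_z$ the right hand side of \eqref{exact} is
$$
e_z(x)\big(\Gamma_h(z)K_he_z(x)-\beta_h\big).
$$
The left hand side is $h^{-1}e_z(x)\big((z-x)K_he_z(x)-1\big)$. The two agree by \eqref{CT}. Expanding in powers of $1/z$ gives \eqref{exact} for polynomials.

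For H\"older $f$, choose $[-M,M]$ containing $x$ and the support of $K_h(x,\cdot)$. Approximate $f$ on it by polynomials in a H\"older norm of smaller order. By Proposition \ref{P}(i), their images under $\HH_h$ converge to $\HH_hf$ in some H\"older norm. The integrability statement of Lemma \ref{L1} lets us pass to the limit.
\end{proof}

For a polynomial $f$, \eqref{exact} shows that $\mathcal K_hf\to(\HH f)'-\beta f$ locally uniformly. For $f(y)=(y-x)^2g(y)$ with $g$ a polynomial, the limit at $x$ is $\omega(g)$. As the supports are locally uniformly bounded, it follows that
\begin{equation}\label{Komega}
h^{-1}(y-x_h)^2K_h(x_h,dy)\to\omega(dy)\quad\text{weakly, whenever }x_h\to x.
\end{equation}

The next lemma will give the necessity of our conditions. It assumes no smoothness.

\begin{lemma}\label{L3}
Let $f$ be continuous and $F=\HH f\in L^2_{\rm loc}$. In the sense of distributions,
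$$
\mathcal K_hf\to F'-\beta f,\qquad
\frac1h\int(y-x)(f(y)-f(x))K_h(x,dy)\to F-\ell f.
$$
\end{lemma}

\begin{proof}
Fix a real $\phi\in C_c^\infty(\RR)$. Choose $[-M,M]$ containing $\operatorname{supp}\phi$ and the supports of $K_h(x,\cdot)$ for $x\in\operatorname{supp}\phi$. The Poisson extension $\Phi$ of $\phi$ is bounded and Lipschitz on the closed upper half-plane.

By \eqref{CT}, the imaginary part of the Cauchy transform of the measure $\int\phi(x)K_h(x,\cdot)\,dx$ is $-\pi(1-h\beta_h)\Phi(z-h\Gamma_h(z))$. This function is continuous up to the real line. By Stieltjes inversion, the measure has density $(1-h\beta_h)\Phi(y-h\Gamma_h(y))$. (This is a weighted form of the Aleksandrov averaging formula used in \cite{Ansh}.) On $[-M,M]$ the density differs from $\phi(y)$ by $O(h)$. Therefore
$$
\Big|\int\phi\,\mathcal K_hf\,dx\Big|\le C\sup_{[-M,M]}|f|.
$$
By Proposition \ref{P}(ii), the functional $f\mapsto-\int(\phi'F+\beta\phi f)\,dx$ satisfies a bound of the same form. The first limit holds for polynomials, so it holds for all continuous $f$.

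The second expression equals $\mathcal K_h(yf)-x\mathcal K_hf-f\,\mathcal K_h(y)$. Here $\mathcal K_h(y)\to\ell$ locally uniformly, and $\HH(yf)=xF+\omega(f)$ by \eqref{alg}. So the second limit follows from the first.
\end{proof}

\begin{lemma}\label{L4}
Let $f\in C_b(\RR)$ be locally H\"older on $J$, and let $F=\HH f$ be locally Lipschitz on $J$. For every sufficiently small $\delta>0$, uniformly in $x\in E$,
\begin{equation}\label{Kmain}
\mathcal K_hf(x)=\int_{|y-x|<\delta}F[x,y]\,K_h(x,dy)-\beta f(x)+o(1).
\end{equation}
Moreover, for each fixed $x\in E$, the integral in \eqref{Kmain} differs by $o(1)$ from
$$
\int_{|hu|<\delta}F[x,x+hu]\,\kappa_x(du).
$$
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(J)$ equal $1$ on the $2\delta$-neighborhood of $E$. Put $f_1=\varphi f$, $f_2=f-f_1$ and $F_j=\HH f_j$. It suffices to prove \eqref{Kmain} for each pair $f_j,F_j$.

By \eqref{Komega} and Proposition \ref{P}(ii), uniformly on $E$,
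$$
\mathcal K_hf_2(x)\to\int f_2(y)(y-x)^{-2}\omega(dy)=F_2'(x).
$$
The right hand side of \eqref{Kmain} has the same limit, since $F_2$ is smooth and $f_2=0$ on that neighborhood.

By Proposition \ref{P}(iv), $f_1$ is H\"older of order $7/8$. Proposition \ref{P}(i) and \eqref{close} give $\|\HH_hf_1-F_1\|_{3/4}=O(\sqrt h)$. So replacing $\HH_hf_1$ by $F_1$ in \eqref{exact} changes the integral by at most
$$
C\sqrt h\int|y-x|^{-1/4}K_h(x,dy)=O(h^{1/4}).
$$
The part of the integral over $|y-x|\ge\delta$ is $O(h)$ by \eqref{tails}. This proves \eqref{Kmain}.

For the last claim, extend $F$ from $(x-\delta,x+\delta)$ to a Lipschitz function on $\RR$ and integrate over the whole line. This changes both integrals by $O(h)$. The functions $g_h(u)=F[x,x+hu]$ are uniformly bounded and satisfy $|g_h'(u)|\le C/|u|$. After multiplication by a Lipschitz cutoff that vanishes near $0$, they are uniformly bounded and uniformly Lipschitz. The weak convergence in Lemma \ref{L1} is uniform over such a family. Since $\kappa_x(\{0\})=0$, the error caused by the cutoff can be made arbitrarily small.
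\end{proof}

\section{Proof of Theorem \ref{T2} and Theorem \ref{T1}}\label{S3}

We use two facts from \cite[Sections 1 and 2]{AW}; see also \cite[Section 1.2]{BW10} and \cite[Section 2]{WWY}.

First, as long as $abcd\,q^j\ne1$ for all $j\ge0$, the Jacobi parameters of $\AW(a,b,c,d)$ are continuous symmetric functions of $a,b,c,d$, bounded in $n$ locally uniformly. The $n$-th off-diagonal parameter, $n\ge1$, is
$$
\frac{(1-q^n)(1-abcd\,q^{n-2})\prod_{\{\xi,\xi'\}}(1-\xi\xi'q^{n-1})}{(1-abcd\,q^{2n-3})(1-abcd\,q^{2n-2})^2(1-abcd\,q^{2n-1})}.
$$
The product runs over the six pairs from $a,b,c,d$, and for $n=1$ the factor $1-abcd\,q^{-1}$ is cancelled. In \eqref{Z} we have $abcd=ABS$, and the factors with $ac,ad,bc,bd$ multiply to $\pi_{n-1}(x,S)$. Note also that $\pi_k(qx,q^2S)=\pi_{k+1}(x,S)$. So for $x\in E$ and $S<T$ near $1$, both $Z_{S,T}(x,\cdot)$ and $Z_{q^2S,T}(qx,\cdot)$ are probability measures. Their supports are uniformly bounded, and they are weakly continuous in $(x,S,T)$, the second one also at $S=T$. The mean and variance of $Z_{S,T}(x,\cdot)$ are
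\begin{equation}\label{mom}
x+h\,\frac{A+B-ABx}{1-ABS}\qquad\text{and}\qquad h\,\frac{(1-q)(1-ABT)\pi_0(x,S)}{(1-ABS)^2(1-qABS)},
\end{equation}
where $h=T-S$.

Second, call the parameters \emph{generic} if no product of two of them, squares included, has the form $q^{-j}$ with $j\ge0$. Write $(z_1,\dots,z_k)_\infty=\prod_i\prod_{n\ge0}(1-z_iq^n)$. For generic parameters and a polynomial $g$,
\begin{equation}\label{contour}
\int g\,d\AW=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{4\pi i\,(abcd)_\infty}\oint g(z+z^{-1})\frac{(z^2,z^{-2})_\infty}{\prod_{\xi\in\{a,b,c,d\}}(\xi z,\xi/z)_\infty}\,\frac{dz}{z}.
\end{equation}
The contour is the unit circle, deformed so as to separate the poles $\xi q^k$ from their reciprocals.

Moving the contour back to the unit circle gives the Askey--Wilson density on $(-2,2)$, plus a distribution supported at the finitely many points
\begin{equation}\label{atoms}
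\xi q^k+(\xi q^k)^{-1},\qquad \xi\in\{a,b,c,d\},\quad|\xi q^k|>1.
\end{equation}
These points are real, because our non-real parameters have modulus less than $1$. Compactly supported distributions are determined by their moments. So the measure consists of that density and of atoms at the points \eqref{atoms}.

The triples $(x,S,T)$ that give generic parameters are dense among those we consider. Indeed, only the squares can cause trouble, and they exclude countably many $T$ and, for given $S,T$, countably many $x$. It therefore suffices to prove identities and uniform bounds in the total variation norm $\|\cdot\|$ for generic triples, as both pass to weak limits. To leave room for this approximation, we allow any $S<T$ with $|S-1|+|T-1|\le2h$ in the estimates for $Z_{S,T}$.

Write $P_h=\widehat P_{S,T}$ and $\varrho=S/T$. For $y=\sqrt T(z+z^{-1})$ put
$$
D_k(x,y)=\prod_{\xi\in\{c,d\}}(1-\xi q^kz)(1-\xi q^k/z)=(1-\varrho q^{2k})^2+\frac{q^k}{T}(y-q^kx)(\varrho q^ky-x).
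$$

The first lemma is \cite[Theorem 1.4]{BW14} when $A=B=0$ and $x_h=x$. We claim no novelty for the limit measure; compare \cite{BW17,WZ,Zieba}.

\begin{lemma}\label{L5}
If $x_h\to x\in J$, then $h^{-1}(y-x_h)^2P_h(x_h,dy)\to\NN_x(dy)$ weakly.
\end{lemma}

\begin{proof}
Multiplying the integrand of \eqref{contour} by $D_0$ replaces $c,d$ by $qc,qd$. Comparing the constants, we get
$$
D_0(x,y)\,Z_{S,T}(x,dy)=\frac{(1-\varrho)(1-q\varrho)\pi_0(x,S)}{(1-ABS)(1-qABS)}\,Z_{q^2S,T}(qx,dy).
$$
Since $1-\varrho=h/T$, the right hand side at $x_h$, divided by $h$, tends to $\NN_x$. On bounded sets, both $TD_0(x,y)$ and $(\chi_T(y)-\chi_S(x))^2$ equal $(y-x)^2+O(h|y-x|+h^2)$. By \eqref{mom}, the error term has integral $O(h^{3/2})$.
\end{proof}

\begin{lemma}\label{L6}
Each $x_0\in J$ has a neighborhood $V$ with a smooth function $\vartheta$ on it such that
\begin{equation}\label{TV}
\big\|P_h(x,dy)-(1+\vartheta(x)(y-x))K_h(x,dy)\big\|\le Ch,\qquad x\in V.
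\end{equation}
\end{lemma}

\begin{proof}
The maps $\chi_S,\chi_T$ move bounded points by $O(h)$. So it suffices to show that the measure
$$
\Xi(dy)=Z_{S,T}(x,dy)-(1+\vartheta(x)(y-x))Z^0_{S,T}(x,dy)
$$
has norm $O(h)$. We may assume that the parameters are generic.

Label the roots so that $|d|\le|c|$; then $|d|<1$. If $|c|>1$, put $y_0=\sqrt T(c+1/c)$. Take a small interval $U$ around $x_0$, and let $x$ range over a smaller one. By \eqref{atoms}, $y_0$ is the only possible atom in $U$ of either kernel. Indeed, the atoms generated by $a$ and $b$ are zeros of the functions $\pi_k(\cdot,T)$, and these stay away from $x_0\in J$. Atoms generated by $cq^k$ with $k\ge1$ are absent if $|x_0|\le2$, because then $|c|$ is close to $1$. If $|x_0|>2$, their moduli stay below $|x_0|$ by a fixed amount, because $u+1/u$ increases for $u>1$.

If $|x_0|>2$, both kernels vanish on $U\setminus\{y_0\}$, and we take $\vartheta=0$. If $|x_0|\le2$, then by \eqref{contour} the ratio of their densities is
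$$
R=\frac{(ABT)_\infty}{(ABS)_\infty}\prod_{k\ge0}\frac{\pi_k(x,S)}{\pi_k(y,T)}
\prod_{k\ge1}\frac{(1-q^k)(1-\varrho q^k)\big((1+q^k)^2-q^ky^2/T\big)}{D_k(x,y)}.
$$
At $S=T=1$ and $y=x$ we have $D_k=(1-q^k)^2((1+q^k)^2-q^kx^2)$. This is positive for $k\ge1$ and $|x|\le2$. So $R$ is a smooth function of $(x,y,S,T)$ near $(x_0,x_0,1,1)$, and $R(x,x,1,1)=1$. With $\vartheta(x)=\partial_yR(x,x,1,1)$, Taylor's formula gives
$$
R=1+\vartheta(x)(y-x)+O(h+(y-x)^2).
$$

In both cases, $|\Xi|(U\setminus\{y_0\})=O(h)$. By \eqref{mom} and Chebyshev's inequality, $|\Xi|(\RR\setminus U)=O(h)$. Finally, $\Xi$ has total mass $0$, so $\Xi(\{y_0\})=O(h)$ as well.
\end{proof}

\begin{lemma}\label{L7}
Let $f\in C_b(\RR)$ be locally H\"older on $J$. Then, locally uniformly on $J$,
$$
\Delta_hf(x)-\mathcal K_hf(x)\to\mathsf Bf(x):=\int\frac{f(y)-f(x)}{(y-x)^2}\,(\NN_x-\omega)(dy).
$$
The measure $\NN_x-\omega$ has no atom at $x$, the integral converges absolutely, and $\mathsf Bf$ is continuous on $J$.
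\end{lemma}

\begin{proof}
Let $\mu_h=(P_h-K_h)/h$, so that $\Delta_hf(x)-\mathcal K_hf(x)=\int(f(y)-f(x))\mu_h(x,dy)$. By \eqref{TV} and \eqref{tails}, $|\mu_h|(x,\{\eps<|y-x|\le2\eps\})\le C$ for all $\eps>0$ and $x\in E$. Hence, for $\gamma>0$,
\begin{equation}\label{UI}
\int_{|y-x|\le\eps}|y-x|^\gamma\,|\mu_h|(x,dy)\le C_\gamma\eps^\gamma.
\end{equation}
Let $x_h\to x$. By Lemma \ref{L5} and \eqref{Komega}, $(y-x_h)^2\mu_h(x_h,dy)\to\NN_x-\omega$ weakly. So \eqref{UI} with $\gamma=2$ gives $|\NN_x-\omega|((x-\eps,x+\eps))\le C\eps^2$. This excludes an atom at $x$ and gives absolute convergence.

Now insert a continuous cutoff that vanishes for $|y-x_h|\le\eps$ and equals $1$ for $|y-x_h|\ge2\eps$. The truncated integrals converge, by weak convergence. The truncation errors, before and after the limit, are $O(\eps^\gamma)$, where $\gamma$ is the H\"older order of $f$ near $x$. Thus $\Delta_hf(x_h)-\mathcal K_hf(x_h)\to\mathsf Bf(x)$. Convergence along all families $x_h\to x$ implies both locally uniform convergence and continuity of the limit.
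\end{proof}

It remains to control large $x$ when $J=\RR$. Put $\Lambda(x)=1/|x|$ if $A=B=0$, and $\Lambda(x)=|x|$ if $A\notin\RR$.

\begin{lemma}\label{L8}
Suppose $J=\RR$. For all large $|x|$ and small $h$ there is $v=v(h,x)$ such that $C^{-1}\Lambda(x)\le|v|\le C\Lambda(x)$ and, for $f\in C_b(\RR)$,
\begin{equation}\label{far}
\Big|\Delta_hf(x)-\frac{f(x+hv)-f(x)}{h}\Big|\le C\|f\|_\infty\frac{\Lambda(x)}{|x|}.
\end{equation}
Here $C$ does not depend on $x$ or $h$.
\end{lemma}

\begin{proof}
For large $|x|$ the root $c$ is real, and $u=\sqrt Tc$ satisfies $|x|/2\le|u|\le|x|$. We have $y_0=x+h/u$. Since $|a|,|b|<1$, \eqref{atoms} shows that the rest of the support of $Z_{S,T}(x,\cdot)$ lies in $\{|y|\le|qx|+2\sqrt T\}$. By \eqref{mom}, $\int(y-x)^2Z_{S,T}(x,dy)\le Ch|x|\Lambda(x)$. Chebyshev's inequality gives
$$
\|Z_{S,T}(x,\cdot)-\delta_{y_0}\|\le Ch\Lambda(x)/|x|.
$$
Apply this at $x'=\chi_S^{-1}(x)$ and take the image under $\chi_T$. We obtain \eqref{far} with $v=\ell_h(\chi_T(x'))+\lambda_T/u$. If $A=B=0$, then $\ell_h=0$. Otherwise $\beta_h\to|A|^2/(1-|A|^2)>0$. In both cases $|v|$ is comparable to $\Lambda(x)$.
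\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Suppose that $\Delta_hf$ is locally bounded on $J$ as $h\to0^+$. Let $F=\HH f\in L^2_{\rm loc}$. On a neighborhood $V$ as in Lemma \ref{L6},
$$
\Delta_hf(x)=\mathcal K_hf(x)+\frac{\vartheta(x)}{h}\int(y-x)(f(y)-f(x))K_h(x,dy)+O(\|f\|_\infty).
$$
By Lemma \ref{L3}, the distribution $F'+\vartheta F$ is a locally bounded function on $V$. Multiplying by the integrating factor $\exp\int\vartheta$, we see that $F$ agrees almost everywhere on $V$ with a locally Lipschitz function. Proposition \ref{P}(iv) now gives the stated condition.

Conversely, under that condition, Lemmas \ref{L4} and \ref{L7} give, uniformly on $E$,
\begin{equation}\label{final}
\Delta_hf(x)=\int_{|y-x|<\delta}F[x,y]\,K_h(x,dy)-\beta f(x)+\mathsf Bf(x)+o(1).
\end{equation}
The right hand side is bounded on $E$.

(ii) Combine \eqref{final} with the last claim of Lemma \ref{L4}.

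(iii) If $F\in C^1(J)$, the integral in \eqref{final} tends to $F'(x)$ uniformly on $E$. Conversely, suppose that the continuous functions $\Delta_hf$ converge locally uniformly. Then (i) applies, and $F^\#$ is continuous by (ii) and Lemma \ref{L7}. Since $F$ is locally Lipschitz and $F'=F^\#$ almost everywhere, $F\in C^1(J)$.

(iv) Both properties imply the condition in (i), so we may assume it. For $|x|>2$ we have $F(x)=\Gamma(x)f(x)+\int f(y)(y-x)^{-1}\omega(dy)$. Hence $f$ is locally Lipschitz there, and for almost all large $|x|$,
\begin{equation}\label{Ffar}
F'(x)=\Gamma(x)f'(x)+O(\Lambda(x)/|x|).
\end{equation}
Moreover, $|\Gamma|$ is comparable to $\Lambda$ at infinity. So $F$ is Lipschitz on $\RR$ exactly when $\Lambda f'$ is essentially bounded near infinity. If it is, then \eqref{far} bounds $\Delta_hf$ near infinity, since $\Lambda$ is comparable to $\Lambda(x)$ between $x$ and $x+hv$. Conversely, if $\Delta_hf$ is uniformly bounded, we bound $\Lambda f'$ by letting $h\to0^+$ in \eqref{far} at the points where $f$ is differentiable.
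\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The coefficients in \eqref{rec} can be written as
$$
m+(x-m)q^n\qquad\text{and}\qquad(r_t^2-r_s^2q^{n-1})(1-q^n).
$$
For $A=B=0$ we have $J=\RR$ and $\ell=0$, and $\widehat P_{S,T}=Z_{S,T}$ has Jacobi parameters $xq^n$ and $(T-Sq^{n-1})(1-q^n)$. Fix $t$. The change of variables $x\mapsto(x-m)/r_t$, $s\mapsto r_s^2/r_t^2$ therefore turns the $q$-Meixner kernels into $\widehat P_{S,T}$. It turns $\omega_t$ into $\omega$ and, by \eqref{nu}, it turns $(1-q)\nu_{x,t}$ into $\NN_{(x-m)/r_t}$. A time increment $h$ becomes $h/((1-q)r_t^2)$, while $F^\#$ and the factor $(y-x)^{-2}$ are both multiplied by $r_t^2$. So parts (i) and (ii) follow from Theorem \ref{T2}(ii), Theorem \ref{T2}(iv) and Lemma \ref{L7}.

For part (iii), work in the new variables, where $\Lambda(x)=1/|x|$, and let $f\in C_0(\RR)$. Suppose that $f$ is locally H\"older, $F\in C^1(\RR)$ and $F'\in C_0(\RR)$. By Theorem \ref{T2}(iii), $\Delta_hf$ converges locally uniformly. By \eqref{Ffar}, $\Lambda f'\to0$ at infinity. So \eqref{far} shows that $\Delta_hf(x)\to0$ as $|x|\to\infty$, uniformly in small $h$. Hence the convergence is uniform on $\RR$.

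Conversely, suppose that the convergence is uniform. By Theorem \ref{T2}(iii), $f$ is locally H\"older and $F\in C^1(\RR)$. Each $\Delta_hf$ is in $C_0(\RR)$ by Chebyshev's inequality, so the limit is too. Letting $h\to0^+$ in \eqref{far} gives $\Lambda f'\to0$ at infinity, and then \eqref{Ffar} gives $F'\in C_0(\RR)$.
\end{proof}

\end{document}
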